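# CART is not universally consistent, however it is pruned

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CART algorithm of Breiman, Friedman, Olshen and Stone grows a classification tree by greedy axis-parallel cuts until it fits the data, and then prunes it. We prove that no pruning or stopping rule makes this procedure universally consistent. There is a fixed noiseless distribution in dimension three, classified perfectly by a tree with nine leaves, on which the best pruned subtree has expected error bounded away from zero for infinitely many sample sizes. In a larger but still fixed dimension, this error can be made arbitrarily close to $1/2$. Both results hold for the Gini index, the entropy, and every other smooth impurity with negative second derivative. The proofs treat each cut as a change-point estimator, and use its accuracy to dictate how the tree grows.

## 1 Introduction

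Decision trees are among the most widely used classifiers, alone and as components of ensembles. The standard way to build one is CART [5]. Each node is split by the axis-parallel cut that most reduces an impurity, and this is repeated until the leaves are pure. A subtree is then selected, usually by a complexity penalty tuned on the data.

A basic requirement for a nonparametric classifier is *universal consistency*: its expected error should converge to the Bayes error for every distribution. Stone [14] proved this for nearest neighbors in 1977. The question is harder for CART. The partition depends on the labels, and a greedy cut cannot see a signal carried only by an interaction. On the other hand, a fully grown tree makes many cuts that are driven by sampling noise. One of these may expose the interaction by accident, and pruning can keep it.

The consistency theorem in [5, Chapter 12] assumes that the cells shrink, which the algorithm does not enforce. Scornet, Biau and Vert [13] treat the actual splitting rule in additive models, and Klusowski and Tian [11] allow arbitrary covariate distributions in such models. Beyond additivity, the main results assume a sufficient impurity decrease condition [7, 12, 2], which for CART excludes pure interactions. Xu, Cai and Tan [16] study stopping rules under structural assumptions. Bourel [4] recently noted that the original algorithm has no general consistency theorem.

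Several negative results are known. The closest to ours is an example of Devroye, Györfi and Lugosi [8, Chapter 20], taken up in [1]. It surrounds a checkerboard with infinitely many stripes, which attract the greedy cuts. This defeats trees with a limited number of cuts. It does not cover the fully grown tree, which must enter the checkerboard in order to fit the sample. Tan, Klusowski and Balasubramanian [15] prove lower bounds for Boolean features when the dimension is large compared with $\log n$, so their bounds do not give inconsistency for a fixed distribution. Cattaneo, Klusowski and Tian [6] study pointwise error. The preprint [17] concerns forests of deep trees.

None of these results decides the question for the procedure as it was proposed. If the tree is grown fully and then pruned well, is it consistent for every distribution?

We show that it is not (Theorem 3.1). The failure occurs in dimension three, with no label noise and well-separated classes. It persists if an oracle who knows the distribution chooses both the subtree and the labels of its leaves. In a larger fixed dimension, this oracle does essentially no better than a coin toss (Theorem 3.2). To our knowledge, these are the first counterexamples that apply to every pruning rule.

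Our starting point is the analysis of kernel change-point detection by Garreau and Arlot [10]. They combine a deterministic lower bound on the approximation error, linear in the misplacement of a change-point, with a bound on the noise that is uniform over segmentations. This locates change-points to within $\log(n)/n$. A CART cut is an estimator of one change-point, so the same argument lets a distribution dictate cuts by planting faint changes. The precision is finer than $n^{-1/2}$, which allows us to prepare a statistical tie between two cuts deep inside the tree.

## 2 Greedy classification trees

### 2.1 Classification problem

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent with law $P$ on $[0,1]^d\times\{-1,1\}$, and let $P_n$ be the empirical measure. The error of a classifier $f$ is $L(f)=P(f(X)\ne Y)$. A rule $\hat f_n$ is consistent for $P$ if $\mathbb E L(\hat f_n)\to\inf_f L(f)$.

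For a measure $\mu$ on this space and $A\subset[0,1]^d$, we write $\mu(A)$ for $\mu(A\times\{-1,1\})$ and $\bar y(A)$ for the mean label in $A$ under $\mu$. Lebesgue measure on the line is denoted by $|\cdot|$.

### 2.2 The CART procedure

Fix a convex function $F$ on $[-1,1]$, the negative of the impurity. A *cut* of a box $A$ along coordinate $j$ has a lower side $A_0=A\cap\{x_j\le t\}$ and an upper side $A_1=A\setminus A_0$. Its *gain* is
$$
G_\mu=\mu(A_0)F(\bar y(A_0))+\mu(A_1)F(\bar y(A_1))-\mu(A)F(\bar y(A)),
$$
where sets of mass zero contribute zero.

Starting from $[0,1]^d$, CART splits every node that contains both labels. Among the cuts with sample points on both sides, it takes one that maximizes $G_{P_n}$. Ties go to the smallest coordinate index, and then to the lowest cut. The threshold may be placed anywhere that produces the chosen partition of the sample. We call the result the *maximal tree* $T_n$.

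Our lower bounds concern
$$
L^\star(T_n)=\sum_{A\text{ leaf of }T_n}\ \min_{y=\pm1}P(A\times\{y\}).
$$
This is the smallest error of a classifier that is constant on the leaves of $T_n$. Every pruned subtree, however labeled, has error at least $L^\star(T_n)$. The same is true of trees stopped by depth, node size or a threshold on the gain.

### 2.3 Rewriting the gain

The Gini index corresponds to $F(u)=u^2$. Its gain is
$$
G^{\rm Gini}_\mu=\frac{\mu(A_0)\mu(A_1)}{\mu(A)}\bigl(\bar y(A_0)-\bar y(A_1)\bigr)^2 .
$$
For $\mu=P_n$, this is the decrease of the least-squares criterion when one change-point is placed in the sequence of labels sorted by $x_j$. On binary labels, every kernel that distinguishes the two labels gives a multiple of this criterion. A Gini cut is therefore the kernel change-point estimator of [10] with two segments.

### 2.4 Assumption

**Assumption 1.** The function $F$ is continuous on $[-1,1]$ and twice continuously differentiable on $(-1,1)$, with $F''>0$.

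The Gini index and the entropy satisfy this assumption. Under it, the gain is a uniformly continuous function of the four masses $\mu(A_i\times\{y\})\in[0,1]$. It is $C^2$ where all four are positive.

Let $\ell_v(u)=F(v)+F'(v)(u-v)$ and $\Delta(u,v)=F(u)-\ell_v(u)$. Then $G_\mu=\sum_i\mu(A_i)\Delta(\bar y(A_i),\bar y(A))$. For $v_0<1$, compactness gives $\Delta(u,v)\asymp(u-v)^2$ when $|u|\le1$ and $|v|\le v_0$. Hence
$$
G_\mu\asymp G_\mu^{\rm Gini}\qquad\text{if }|\bar y(A)|\le v_0, \tag{2.1}
$$
with constants depending only on $F$ and $v_0$.

## 3 Lower bounds for CART

Let $\chi$ equal $-1$ on $[0.4,0.6]$ and $+1$ on $\{0,1\}$. We call $P$ a *checkerboard distribution* if two coordinates $W,W'$ of $X$ take values in $\{0,1\}\cup[0.4,0.6]$ and
$$
Y=\chi(W)\chi(W')\quad\text{almost surely}.
$$
The classes are then at distance at least $0.4$ from each other, and a tree with nine leaves has error zero.

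### 3.1 Main result

**Theorem 3.1.** *Under Assumption 1, there are a checkerboard distribution on $[0,1]^3\times\{-1,1\}$, a constant $c_0>0$ and integers $n_1<n_2<\cdots$ such that*
$$
\mathbb E\,L^\star(T_{n_k})\ge c_0\qquad\text{for all }k.
$$
*In particular, no pruning or stopping rule makes CART universally consistent in any dimension $d\ge3$.*

The proof is in Section 5.7. The last assertion follows by appending constant coordinates.

The distribution does not depend on the sample size. Since $L^\star$ uses the best possible leaf labels, the failure lies in the partition itself. It cannot be repaired by shrinking the leaf values or by estimating them from fresh data.

### 3.2 Extension to errors close to one half

The constant $c_0$ produced by our proof is very small. More coordinates bring the error close to its largest possible value, which is $1/2$.

**Theorem 3.2.** *Under Assumption 1, for every $\varepsilon>0$ there are a dimension $d$, a checkerboard distribution on $[0,1]^d\times\{-1,1\}$ and integers $n_1<n_2<\cdots$ such that*
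$$
\mathbb E\,L^\star(T_{n_k})\ge\tfrac12-\varepsilon\qquad\text{for all }k.
$$

The proof is in Section 5.8. Averaging the predictions of several trees does not restore consistency of the regression estimate.

**Corollary 3.1.** *Let $P$ be as in Theorem 3.2. Let $\hat f_n$ be an average of functions with values in $[-1,1]$. Suppose each is constant on the leaves of a maximal tree grown on a random subsample of size $m_n$, drawn without replacement. If $(m_n)$ takes every large integer value, then*
$$
\limsup_n\mathbb E|\hat f_n(X)-Y|\ge1-2\varepsilon.
$$

*Proof.* For $|v|\le1$ and $y=\pm1$ we have $|v-y|=1-vy$. The risk of the average is therefore the average of the risks. A function constant on the leaves of $T$ has risk at least $2L^\star(T)$. Take $n$ with $m_n=n_k$. ∎

## 4 Discussion

**The mechanism.** A natural way to distract CART is to let the mean label oscillate along one coordinate. For a fixed distribution, however, the average amplitude of the oscillation at scale $1/n$ tends to zero. Such a signal eventually becomes invisible in nodes with a bounded number of points.

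Our distribution hides an oscillation that is created by the tree's own cuts. Two particular cuts select a region, which we call a *trap*, where the mean label oscillates at all scales down to $1/n_k$. The amplitude at the finest scale does not depend on $k$. A sample of size $n_k$ often makes these two cuts, because the first is nearly tied with a competitor. Much larger samples prefer the competitor and move on to the next trap.

**Scope.** The lower bounds hold along a sequence of sample sizes, and the law of $X$ is singular. We make no claim about other sample sizes or about covariates with a density. We also do not treat variants that change which cut is selected, such as feature subsampling or a minimum size for each child. Dimension one is covered, for the Gini index, by the additive theory in [11]. Our argument does not decide dimension two.

**Borrowed arguments.** Lemmas 5.1 and 5.3 adapt the method of [10]. Distracting greedy cuts from a checkerboard is the idea of [8]. Lemma 5.2 is the boundary-point property of Fayyad and Irani [9], and runs of equal responses are also used to force a node in [17]. The exchangeability step in Section 5.8 is close to the argument for the XOR function in [15].

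## 5 Proofs

We first show that a planted change-point forces a cut (Sections 5.1–5.3). We then build the distribution in stages, one for each $n_k$ (Section 5.4). At that sample size, the tree enters a trap with substantial probability (Section 5.5). Inside it, the tree cuts along a single coordinate until the nodes have bounded size (Section 5.6). The two theorems follow by examining these small nodes.

### 5.1 A family of distributions

Fix $\tau\in\{1/2,1/4,\dots\}$, put $p=1-\tau$, and fix integers $R\ge1$ and $D\ge0$. Consider measurable functions
$$
g:[0,1)\to[-\tau,\tau],\qquad \varphi,\varphi':[0,1)\to[0.4,0.6].
$$
Let $U$ be uniform on $[0,1)$, and let $Y=\pm1$ satisfy $\mathbb E[Y\mid U]=g(U)$. Independently of these and of each other, draw uniform variables $V_1,\dots,V_D$, a fair sign $\sigma$, and Bernoulli($p$) variables $\xi_1,\dots,\xi_R,\xi'$. Set
$$
W_r=\begin{cases}\xi_r&\text{if }\sigma=1,\\ \varphi(U)&\text{if }\sigma=-1,\end{cases}
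\qquad
W'=\begin{cases}\xi'&\text{if }\sigma Y=1,\\ \varphi'(U)&\text{if }\sigma Y=-1,\end{cases}
$$
and $X=(U,V_1,\dots,V_D,W_1,\dots,W_R,W')$. Thus $d=D+R+2$. Since $\chi(W_1)=\sigma$ and $\chi(W')=\sigma Y$, this is a checkerboard distribution.

We speak of $U$-cuts, $V$-cuts and $W$-cuts, the last including cuts along $W'$. For an interval $I$, let $[I]$ be the box $\{U\in I\}$.

Given $U$, the label is independent of $(V,W_1,\dots,W_R)$. It is also independent of $(V,W')$ given $U$. Every $V$-cut of $[I]$ has population gain zero. A $W$-cut with threshold in $[0,1)$ sends a point to each side with conditional probability at least $\tau/2$ given $U$. All other $W$-cuts have gain zero.

### 5.2 Deterministic bounds

Let $t^\star$ be an interior point of an interval $I$. Let $\Gamma(t)$ be the population gain of the $U$-cut of $[I]$ at $t$. For $\kappa>0$, we consider two conditions.

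- **(S1)** $\Gamma(t^\star)-\Gamma(t)\ge\kappa|t-t^\star|$ for all $t\in I$.
- **(S2)** Every $V$-cut and every $W$-cut of $[I]$ has population gain at most $\Gamma(t^\star)-\kappa$.

**Lemma 5.1.** *Let $g_0:I\to[-\tau,\tau]$ be a step function with exactly one jump, at $t^\star$, and let $I'$ be a neighborhood of $t^\star$. There are $\kappa,\delta>0$, not depending on $\varphi,\varphi'$, with the following properties.*

1. *If $|g-g_0|\le\delta$ on $I'$, and the integral of $g-g_0$ over every subinterval of $I$ is at most $\delta$ in absolute value, then (S1) holds.*
2. *If $|g-g_0|\le\delta$ on $I$, then (S1) and (S2) hold.*

*Proof.* First let $g=g_0$, with a jump of size $a$. For any cut, let $m_i$ and $m_i'$ be the masses of $A_i$ to the left and to the right of $t^\star$. Given $U$, the side of a point is independent of its label, so $\bar y(A_i)$ is the mean of $g_0(U)$ on $A_i$. Therefore
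$$
\Gamma(t^\star)-G_P=\sum_{i=0,1}\mathbb E\bigl[\Delta(g_0(U),\bar y(A_i))\mathbf 1_{A_i}\bigr]
\ge c\,a^2\sum_{i=0,1}\frac{m_im_i'}{m_i+m_i'} . \tag{5.1}
$$
Here we used the formula for the variance of a two-valued function, as in [10, Lemma B.1]. For a $U$-cut at $t$, the right side is at least a constant times $|t-t^\star|$. For a $W$-cut with threshold in $[0,1)$, it is bounded below by a positive constant. The remaining cuts have gain zero. This proves (S1) and (S2) for $g_0$.

The four masses of a $U$-cut depend on $g$ only through its integrals over intervals. By uniform continuity, the gap in (S1) outside any fixed neighborhood of $t^\star$ persists under the hypothesis of part 1, for small $\delta$. Near $t^\star$, we have almost everywhere
$$
\Gamma'(t)=\Delta(g(t),\bar y(A_1))-\Delta(g(t),\bar y(A_0)).
$$
If $\delta$ and $|t-t^\star|$ are small, the two means are close to the two values of $g_0$. Then $\Gamma'$ is bounded below by a positive constant to the left of $t^\star$, and above by a negative constant to the right. This proves part 1.

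In part 2, the masses of every cut change by at most $\delta$, so (S2) persists as well. ∎

**Lemma 5.2.** *In a node containing both labels, a best $U$-cut never separates two points that are consecutive along $U$ and have the same label.*

A proof is given in Appendix A.1.

### 5.3 Concentration

Put $\epsilon_n=\log(n)/n$. We use the relative deviation inequalities of Vapnik and Chervonenkis [3, Theorem 5.1] in the following form. For a class of VC dimension $v$, with probability at least $1-1/n$, every set $E$ in the class satisfies
$$
|P_n(E)-P(E)|\le C\bigl(\sqrt{v\epsilon_nP(E)}+v\epsilon_n\bigr).
$$
Hence, for a constant $C_0$ depending only on $d$, the event
$$
\Omega_n=\Bigl\{|(P_n-P)(A\times\{y\})|\le C_0\bigl(\sqrt{\epsilon_nP(A)}+\epsilon_n\bigr)\ \text{for all boxes }A\text{ and }y=\pm1\Bigr\}
$$
has probability at least $1-1/n$. After increasing $C_0$, this remains true if the sample is drawn from any law within total variation distance $\epsilon_n$ of $P$.

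**Lemma 5.3.** *Fix $I,t^\star,\kappa$ and $C_1$. There are $C_2$ and $n_0$ such that the following holds on $\Omega_n$, for $n\ge n_0$ and every law of Section 5.1 satisfying (S1).*

*Let $\hat I$ be an interval with $|\hat I\triangle I|\le C_1\epsilon_n$. Every best empirical $U$-cut of $[\hat I]$ has threshold within $C_2\epsilon_n$ of $t^\star$. Its gain is within $C_2\epsilon_n$ of the empirical gain of the cut of $[I]$ at $t^\star$. If (S2) also holds, then CART splits $[\hat I]$ along $U$.*

*Proof.* For every cut, the four empirical masses in $[\hat I]$ are within $O(\sqrt{\epsilon_n})$ of the population masses in $[I]$. Empirical and population gains therefore differ by $o(1)$, uniformly. This proves the last assertion. With (S1), it also shows that a best threshold $\hat t$ satisfies $\hat t-t^\star=o(1)$.

For $t$ near $t^\star$, the four masses are bounded below, so the gain has bounded first and second derivatives as a function of them. When the threshold moves from $t^\star$ to $t$, the empirical and population increments of these masses differ by $O(\sqrt{\epsilon_n|t-t^\star|}+\epsilon_n)$. Writing $\hat\Gamma$ for the empirical gain in $[\hat I]$, we obtain
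$$
0\le\hat\Gamma(\hat t)-\hat\Gamma(t^\star)\le-\kappa|\hat t-t^\star|+C\Bigl(\sqrt{\epsilon_n|\hat t-t^\star|}+\epsilon_n\Bigr).
$$
Thus $|\hat t-t^\star|=O(\epsilon_n)$. On $\Omega_n$, replacing $(\hat I,\hat t)$ by $(I,t^\star)$ changes the empirical masses, and hence the gain, by $O(\epsilon_n)$. ∎

### 5.4 Construction of the distribution

We describe the form of each stage first, and choose its parameters afterwards. Let $\rho_0\le\tau/16$ be a power of two, small enough for Lemma 5.6 below. It depends only on $F$ and $\tau$.

**Cells.** Stage $k$ has a finite family $\mathcal J_k$ of disjoint dyadic intervals of equal length, called *cells*. We start with $\mathcal J_1=\{[0,1)\}$.

Put $\rho=\rho_02^{-k}$. In a cell $J$, let $Z$ be the leftmost interval of length $\rho|J|$, let $Z_0$ be the left half of $Z$, and let $B=J\setminus Z$. The cells of $\mathcal J_{k+1}$ will partition the intervals $B$. Every $\mathcal J_k$ therefore has total length at least $1-\rho_0$.

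**Two binary functions.** We define $s,s':J\to\{0,1\}$ in the same way in all cells of stage $k$, up to translation. They depend on an integer $m$ and on a large power of two $n=n_k$.

On $Z$, let $s=s'$ be periodic, with $m$ periods in $Z_0$, and equal to one on a fraction $p$ of each period.

For a dyadic interval $I$, let $\psi_I$ be $+1$ on its left half, $-1$ on its right half, and zero elsewhere. Let $\alpha(I)$ be the largest power of two not exceeding
$$
\frac{\tau^2}{64}\max\Bigl\{(n|I|)^{-1/10},\ \frac{|I|}{|J|}\Bigr\}.
$$
Define
$$
h=\sum_{I\subset B\text{ dyadic},\ |I|\ge1/n}\alpha(I)\,\psi_I .
$$
Then $\int_Bh=0$. Summing two geometric series gives $|h|\le\tau^2/4$.

Divide $B$ into dyadic intervals of length $n^{-2}$, called *blocks*. The function $h$ is constant on each block. Within a block, let $(s,s')$ take the values $(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ in the respective proportions
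$$
p^2,\qquad p(\tau+h),\qquad p(\tau+h),\qquad \tau^2-2ph .
$$
These are nonnegative dyadic rationals with sum one. We can therefore make $(s,s')$ constant on dyadic intervals of a common length, which we take as the cells of $\mathcal J_{k+1}$. The averages over a block are
$$
\operatorname{avg}s=\operatorname{avg}s'=p(1+h),\qquad \operatorname{avg}(ss')=p^2. \tag{5.2}
$$
In particular, $s$ and $s'$ are independent Bernoulli($p$) variables under the uniform law on all of $B$.

**The functions $\varphi$ and $\varphi'$.** Let $e_k=0$ outside the cells of stage $k$. Inside a cell, let $e_k$ equal $1,2,3,4$ on
$$
B\cap\{s=0\},\quad Z\cap\{s=0\},\quad Z\cap\{s=1\},\quad B\cap\{s=1\},
$$
respectively. Put $\varphi=0.4+0.2\sum_ke_k10^{-k}$. Define $\varphi'$ in the same way from $s'$.

On a cell $J\in\mathcal J_k$, the first $k-1$ digits are constant. On $Z$, all digits after the $k$th vanish. Thus $\varphi$ takes two values on $Z$, and it takes no value strictly between them anywhere on $[0,1)$. A cut along $W_r$ that separates these two values is called *central* for $J$. Central cuts along $W'$ are defined likewise. We identify boxes that agree on the range of $X$, so each of these coordinates has exactly one central cut.

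The digits after the $k$th have the same law on every cell of $\mathcal J_{k+1}$. Consequently:
$$
\text{for $U$ uniform on $B$, the later digits are independent of the block and of }(s,s'). \tag{5.3}
$$

**Gains in a cell.** On $J$, the function $g$ will be close to
$$
g_J+a\mathbf 1_Z+\theta(s-p)\mathbf 1_{Z_0}, \tag{5.4}
$$
where $g_J$ is a constant and $a,\theta>0$. Let $t^\star$ be the right endpoint of $Z$.

**Lemma 5.4.** *Suppose that $g$ equals (5.4) on $J$, with $a,\theta\ge0$.*

1. *In $[J]$, the $U$-cut at $t^\star$ has a gain $G_U(a)$ that does not depend on $\theta$. All central cuts have the same gain $G_W(a,\theta)$, which vanishes at $\theta=0$ and is strictly increasing in $\theta$. The gain of any other $W$-cut does not depend on $\theta$.*
2. *Let $a=\theta=0$. In the upper side of a central $W_r$-cut of $[J]$, the central $W'$-cut has a gain $\gamma>0$, and all other cuts have gain zero. In the upper side of the central $W'$-cut, the central $W_r$-cuts have gain $\gamma$, and all other cuts have gain zero.*

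*The quantities $G_U,G_W,\gamma$ do not depend on $m$, $n$ or the later stages.*

*Proof.* The last term of (5.4) has integral zero over $Z$. It does not affect a cut whose upper side has constant conditional probability given $U$ on $Z$. This covers the cut at $t^\star$ and the noncentral $W$-cuts.

For a central cut, that conditional probability is $(p+s)/2$, or $(p+s')/2$. The upper and lower sides have masses $p|J|$ and $\tau|J|$, and mean labels
$$
g_J+a\rho+\theta\rho\tau/4\qquad\text{and}\qquad g_J+a\rho-\theta\rho p/4 .
$$
Strict convexity of $F$ now gives part 1.

For part 2, consider the upper side of a central $W_r$-cut; the other case is symmetric. On $[J]$, the label is independent of $(U,V,W_1,\dots,W_R)$. Only a cut along $W'$ can therefore have positive gain.

Take such a cut, with threshold $t\in[0,1)$, and let $H=J\cap\{\varphi'>t\}$. The probability of lying in $[J]$ and on the upper side of both cuts is
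$$
\tfrac12\Bigl(p^2|J|+\int_Hs\Bigr)\ \text{ given }Y=1,\qquad
\tfrac12\bigl(p|H|+p^2|J|\bigr)\ \text{ given }Y=-1,
$$
where, for this calculation, we extend the constant $g_J$ to all of $[0,1)$. The gain is thus positive exactly when $\int_H(s-p)\ne0$.

For the central cut, $H=\{s'=1\}$ and this integral equals $p\tau|Z|$. For any other cut, either $H$ or $J\setminus H$ is a subset of $B$ defined by $s'$ and the later digits. By (5.2) and (5.3), the integral of $s-p$ over that subset is zero. Also $\int_J(s-p)=0$.

The masses that determine $G_U,G_W,\gamma$ involve neither $m$, $n$ nor the later stages. ∎

**Choice of the parameters.** We build $g$ as a uniformly convergent sum of step functions. We keep a positive *tolerance*, initially $\tau$. Each summand has supremum norm at most half the current tolerance, which is then halved. We may also reduce the tolerance at any time. All later partial sums, and $g$ itself, then stay within the current tolerance of the current sum.

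At the start of stage $k$, the current sum is a constant $g_J$ on each cell $J$. We perform four steps in each of the finitely many cells, using the same $m$ and $n$ for all of them.

*Step 1: create a tie.* Choose $a,\theta>0$ with
$$
G_U(a)=G_W(a,\theta). \tag{5.5}
$$
Arbitrarily small solutions exist. Indeed, given a small $a_1>0$, take $\theta>0$ so small that $G_W(a_1,\theta)<G_U(a_1)$. Since $G_W(0,\theta)>0=G_U(0)$, there is a solution $a\in(0,a_1)$.

We take $a+\theta$ below half the tolerance. We also take it so small that, in the nodes of Lemma 5.4(2), every gain changes by at most $\gamma/4$.

*Step 2: hide the last term of (5.4) from $U$-cuts.* Apply Lemma 5.1 to $g_J+a\mathbf 1_Z$, with a neighborhood of $t^\star$ disjoint from $Z_0$, and let $\delta$ be the resulting constant. Choose $m$ so large that the last term of (5.4) has integral at most $\delta/2$ in absolute value over every interval.

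Add the last two terms of (5.4) to the current sum, and reduce the tolerance below $\delta/2$. Then (S1) holds for $(J,t^\star)$ from now on. Call the current sum $g^\circ$.

*Step 3: choose the sample size.* Take a power of two $n=n_k$, larger than the previous sample sizes and large enough for Sections 5.5–5.8. This defines $h$, the functions $s,s'$ on $B$, and $\mathcal J_{k+1}$. Reduce the tolerance below $n^{-2}$.

*Step 4: prepare for larger samples.* Decrease $\theta$ slightly, within the tolerance. By Lemmas 5.1 and 5.4(1), (S2) now holds for $(J,t^\star)$ with some positive constant. Reduce the tolerance so that it continues to hold.

Let $J_1,\dots,J_q$ be the new cells in $B$, from left to right. For $i=1,\dots,q-1$ in turn, add a small positive constant on $J_i$. On $J_i\cup\dots\cup J_q$, the current sum then has a single jump. Using Lemma 5.1(2), reduce the tolerance so that (S1) and (S2) hold at this jump from now on. At the end, the current sum is constant on each new cell.

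This completes the definition of $P$.

**Reduction to one stage.** Fix $k$ and write $n=n_k$. Let $P^\circ$ be the law defined by $g^\circ$ and the final $\varphi,\varphi'$. Its total variation distance from $P$ is at most $n^{-2}$. Replacing $P$ by $P^\circ$, both for the sample and in $L^\star$, changes $\mathbb EL^\star(T_n)$ by at most $2/n$. We work with $P^\circ$ from now on.

All estimates below hold once $n$ exceeds a bound determined before Step 3, uniformly over the later stages. The choice made in Step 3 is therefore not circular.

### 5.5 Entering a trap

For $J\in\mathcal J_k$ and $r\le R$, let $Q_r\subset[0,1]^d$ be the intersection of the upper half-spaces of the central cuts along $W_r$ and $W'$. The box $[J]\cap Q_r$ is a trap.

**Proposition 5.1.** *Draw the sample from a law $P'\ll P^\circ$ within total variation distance $\epsilon_n$ of $P^\circ$, and fix $J\in\mathcal J_k$. With probability at least $\pi_R-o(1)$, uniformly in $P'$, the tree $T_n$ has a node $[\hat J]\cap Q_r$ for some $r$, with $|\hat J\triangle J|=O(\epsilon_n)$. Here $\pi_R\ge1/2$ depends only on $F$ and $R$, and $\pi_R\to1$ as $R\to\infty$.*

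*Proof.* The earlier stages give a finite sequence of nested intervals leading from $[0,1)$ to $J$, with (S1) and (S2) at each step. On $\Omega_n$, repeated use of Lemma 5.3 shows that $T_n$ has a node $[\hat J]$ with $|\hat J\triangle J|=O(\epsilon_n)$.

Let $G>0$ be the common value in (5.5). By Lemmas 5.1 and 5.4, the population gains of $V$-cuts and noncentral $W$-cuts of $[J]$ are below $G$ by a fixed amount. For large $n$, the node $[\hat J]$ is therefore split by a $U$-cut or by a central cut.

Let $\hat G_0$ be the empirical gain of the $U$-cut of $[J]$ at $t^\star$. Let $\hat G_r$ be that of the central $W_r$-cut of $[J]$. In $[\hat J]$, the best $U$-cut has gain $\hat G_0+O(\epsilon_n)$ by Lemma 5.3. The central $W_r$-cut has gain $\hat G_r+O(\epsilon_n)$. So a central cut is chosen whenever $\max_r\hat G_r-\hat G_0>C\epsilon_n$.

For each of these $R+1$ cuts, let $u_r(X)$ be the population mean label on the side containing $X$. Let $u$ be the mean label of $[J]$, and put
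$$
\zeta_r=\bigl(\ell_{u_r(X)}(Y)-\ell_u(Y)\bigr)\mathbf 1_{\{U\in J\}},\qquad 0\le r\le R .
$$
The partial derivatives of the gain with respect to the four masses are the corresponding values of $\zeta_r$. Hence $\mathbb E\zeta_r=G$ under $P^\circ$, and $\hat G_r=P_n\zeta_r+O_{\mathbb P}(1/n)$.

The joint law of $(\zeta_r)_r$ under $P^\circ$ does not depend on $n$. Passing to $P'$ changes it by $o(n^{-1/2})$ in total variation. Given $(U,Y,\sigma)$, the variable $\zeta_0$ is constant and $\zeta_1,\dots,\zeta_R$ are independent and identically distributed. The central limit theorem gives
$$
\bigl(\sqrt n(\hat G_r-\hat G_0)\bigr)_{1\le r\le R}\ \Longrightarrow\ \bigl(\sqrt{v_0}\,N_0+\sqrt{v_1}\,N_r\bigr)_{1\le r\le R},
$$
where the $N_r$ are independent standard Gaussian variables and
$$
v_0=\operatorname{Var}\bigl(\mathbb E[\zeta_1\mid U,Y,\sigma]-\zeta_0\bigr),\qquad v_1=\mathbb E\operatorname{Var}(\zeta_1\mid U,Y,\sigma).
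$$

Since $\partial_v\ell_v(y)=F''(v)(y-v)$, we have $|\ell_v(y)-\ell_w(y)|\asymp|v-w|$ for $|v|,|w|\le1/2$ and $y=\pm1$. By (2.1), $\mathbb E\zeta_r^2\le CG$, so $v_0\le CG$.

When $\sigma=1$, the side of the central $W_1$-cut is decided by $\xi_1$. If $w_0,w_1$ are the mean labels of the two sides, this gives
$$
v_1\ge c|J|\,p\tau\,(w_1-w_0)^2\ge c'G .
$$
These constants depend only on $F$. The limiting probability that the maximum is positive is thus at least
$$
\pi_R=\max\Bigl\{\tfrac12,\ \mathbb P\bigl(\max_{1\le r\le R}N_r>C|N_0|\bigr)\Bigr\},
$$
which tends to one as $R\to\infty$.

Finally, suppose a central cut is chosen, and consider its upper side. By Lemma 5.4(2) and Step 1, the complementary central cuts have population gain at least $3\gamma/4$. All other cuts have gain at most $\gamma/4$. On $\Omega_n$, empirical gains are within $o(1)$ of these values, so a complementary central cut is chosen. Its upper side is $[\hat J]\cap Q_r$ for some $r$. ∎

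### 5.6 Inside a trap

Fix $J$ and $r$, and let $\beta\subset B$ be a block.

Given $U\in\beta$ and $Y=1$, the probability of $Q_r$ is $p^2$ when $\sigma=1$ and $\operatorname{avg}(ss')$ when $\sigma=-1$. Given $U\in\beta$ and $Y=-1$, the two probabilities are $p\operatorname{avg}s'$ and $p\operatorname{avg}s$. By (5.2), they agree in each case. Thus
$$
P^\circ(U\in\beta,\ X\in Q_r,\ Y=y)=|\beta|\,p^2\times
\begin{cases}(1+g_J)/2,&y=1,\\ (1-g_J)(1+h)/2,&y=-1.\end{cases} \tag{5.6}
$$
Both values are at least $(1-\tau)^4|\beta|/2\ge|\beta|/32$.

Moreover, $\sigma$ remains a fair sign after conditioning on the event in (5.6). Together with (5.3), this gives the following property.

**(I)** *Given $U\in\beta$, $X\in Q_r$ and $Y=y$, the law of any single coordinate other than $U$ depends neither on $\beta$ nor on $y$.*

Call $x\in J$ *interior* if its distance to both ends of $J$ is at least $\tau|J|/4$. Let $M$ be a power of two. We draw the sample from one of two laws $P'$.

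- *The plain case.* Here $P'=P^\circ$, and $x$ is any interior point.
- *The conditioned case.* Take consecutive dyadic intervals $O_1,O_2,O_3$ of length $M/n$ consisting of interior points. Let $x$ be the midpoint of $O_2$. Put $P'=P^\circ(\,\cdot\mid E^c)$, where
$$
E=\{X\in Q_r\}\cap\bigl(\{U\in O_1\cup O_3,\,Y=-1\}\cup\{U\in O_2,\,Y=1\}\bigr).
$$

In the second case $P^\circ(E)\le3M/n$. For large $n$, the conditioning multiplies (5.6) by a constant in $[1,2]$ outside $E$. It preserves (I).

We say that $x$ is *quiet* if the following holds for every power of two $z\ge M$. For all intervals $I\subset[x-z/n,x+z/n]$, all half-spaces $H=\{x_j\le t\}$ and both labels $y$, the count
$$
\#\{i:U_i\in I,\ X_i\in Q_r\cap H,\ Y_i=y\}
$$
is within $z^{3/5}$ of its expectation.

**Lemma 5.5.** *The probability that $x$ is not quiet is at most $Cd\exp(-cM^{1/5})$, with absolute constants $c,C>0$.*

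A proof is given in Appendix A.2.

**Lemma 5.6.** *There are $\rho_0$ and $M_0$, depending only on $F$ and $\tau$, such that the following holds for $M\ge M_0$ and large $n$.*

*Suppose $x$ is quiet. Let $I\ni x$ be an interval with $n|I|\ge M$ and $|I\setminus J|\le\rho|J|$. In the conditioned case, suppose also that $I$ contains $O_2$ and at least one of $O_1,O_3$. Then the sample in $[I]\cap Q_r$ contains both labels, and each of its best cuts is a $U$-cut.*

*Proof.* Constants in this proof depend only on $F$ and $\tau$. Put $z=n|I|$. Since $x$ is quiet, the counts above over subintervals of $I$ are within $2z^{3/5}$ of their expectations.

If $I\not\subset B$, then
$$
|I\cap B|\ge\tau|J|/8\qquad\text{and}\qquad|I\setminus B|\le2\rho|J|, \tag{5.7}
$$
because $x$ is interior. In all cases $|I\cap B|\ge|I|/2$.

In the conditioned case, each label is allowed on at least a third of $I\cap B$. So in both cases (5.6) shows that each label occurs at least $cz$ times, while the total number $N$ of points is at most $Cz$. Their mean label $\bar y$ is therefore bounded away from $\pm1$.

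For a cut with $N_0$ and $N_1$ points on its two sides, let $S$ be the sum of $Y_i-\bar y$ over the lower side. Then $nG^{\rm Gini}_{P_n}=NS^2/(N_0N_1)$ and $|S|\le2\min(N_0,N_1)$. By (2.1),
$$
cS^2/z\ \le\ nG_{P_n}\ \le\ C|S| . \tag{5.8}
$$

*Cuts along other coordinates.* By (I), such a cut sends the same expected proportion of each label to its lower side in every block. At most two blocks meet $I$ only partly. The contributions of the two labels to $S$ thus cancel, up to $O(z^{3/5}+n|I\setminus B|)$. Hence
$$
nG_{P_n}\le C\bigl(z^{3/5}+n|I\setminus B|\bigr). \tag{5.9}
$$

*Cuts along $U$.* Consider first the plain case, or the conditioned case with $z\ge12M$. Then $I\cap B$ contains a dyadic interval $I_0$ of length at least $|I|/32$ that avoids $O_1\cup O_2\cup O_3$. For $M_0\ge32$, it occurs in the sum defining $h$. Orthogonality gives $\int h\psi_{I_0}=\alpha(I_0)|I_0|$. By (5.6),
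$$
\Bigl|\sum_{i:\,X_i\in Q_r}(Y_i-\bar y)\psi_{I_0}(U_i)\Bigr|\ \ge\ c\,n\,\alpha(I_0)|I_0|-Cz^{3/5}.
$$
This sum is a combination of three values of $S$ for $U$-cuts, with coefficients $-1,2,-1$. For $M_0$ large, the definition of $\alpha$ and (5.8) give a $U$-cut with
$$
nG_{P_n}\ge c\,z\max\bigl\{z^{-1/5},\ (|I|/|J|)^2\bigr\}. \tag{5.10}
$$
If $I\subset B$, this exceeds (5.9) for $M_0$ large. Otherwise, by (5.7), the bound (5.10) is at least $c(z^{4/5}+n|J|)$, whereas (5.9) is at most $C(z^{3/5}+\rho n|J|)$. The $U$-cut wins if $M_0$ is large and $\rho_0$ is small.

It remains to treat the conditioned case with $z<12M$. Then $I\subset B$ for large $n$. The points over $O_2$ number at least $cM$, and all have label $-1$. One of the two $U$-cuts at the ends of $O_2$ therefore has $|S|\ge cz$. By (5.8), it satisfies $nG_{P_n}\ge cz$, which again exceeds (5.9). ∎

### 5.7 Proof of Theorem 3.1

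Take $\tau=1/2$, $R=1$ and $D=0$, so that $d=3$. Fix a power of two $M\ge M_0$ for which the bound in Lemma 5.5 is at most $1/8$. We also take $M$ large enough that, in the conditioned case, quietness forces a sample point of $Q_1$ over each quarter of each $O_i$. This is possible by (5.6).

**An event of constant probability.** Fix a cell $J$ and intervals $O_1,O_2,O_3$ as in Section 5.6. For large $n$, the sample avoids $E$ with probability at least $(1-3M/n)^n\ge e^{-4M}$. Given this event, it is an independent sample from $P'$.

By Proposition 5.1 and Lemma 5.5, with conditional probability at least $1/4$, the tree has a node $[\hat J]\cap Q_1$ and $x$ is quiet. Suppose that all these events occur.

**A leaf that contains both classes.** Within $Q_1$, the sample points over $O_1,O_2,O_3$ form three nonempty groups, with labels $+1,-1,+1$. Start at $[\hat J]\cap Q_1$ and follow the middle group down the tree.

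Suppose that the current node is $[I]\cap Q_1$, and that it contains the whole middle group and at least one whole outer group. We may enlarge $I$ to contain the corresponding intervals $O_i$ without changing its sample. By Lemma 5.6, the node is split along $U$. By Lemma 5.2, the cut divides none of the three groups.

By induction, we reach a node $[I]\cap Q_1$ that contains the middle group and neither outer group. Its sample is exactly the middle group, so it is a leaf. Its interval $I$ contains the middle half of $O_2$. By (5.6), each label has $P^\circ$-mass at least $M/(64n)$ in the part of $Q_1$ over that middle half. Any classifier constant on the leaves errs on at least this much mass there.

**Conclusion.** For large $n$, each cell contains at least $n|J|/(8M)$ disjoint triples $O_1,O_2,O_3$. The cells have total length at least $1/2$. Summing over the triples gives, under $P^\circ$,
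$$
\mathbb EL^\star(T_n)\ \ge\ \frac{n}{16M}\cdot\frac{e^{-4M}}4\cdot\frac{M}{64n}\ =\ 2^{-12}e^{-4M}.
$$
The number $M$ does not depend on $k$. Returning to $P$ costs at most $2/n$, so the theorem holds with $c_0=2^{-13}e^{-4M}$. ∎

**Remark 5.1.** This proof holds for any way of breaking ties.

### 5.8 Proof of Theorem 3.2

Choose $\tau$ with $(1-\tau)^6\ge1-\varepsilon$, and then $R$ with $\pi_R\ge1-\tau/2$. Put $D=M^4$, where $M\ge M_0$ is a large power of two fixed below. We use the plain case of Section 5.6.

Fix a cell $J$, a block $\beta$ of interior points, and $x\in\beta$. For $r\le R$, let $\mathcal N_r$ be the set of sample points in $Q_r$ whose block meets $[x-M/n,x+M/n]$. For large $n$, this interval lies in $B$. If $x$ is quiet for $Q_r$, then $|\mathcal N_r|\le4M$. Two points of $\mathcal N_r$ share a block with probability $O(M/n)$.

**Small nodes rarely use $W$-cuts.** Condition on the indices, blocks and labels of the points in $\mathcal N_r$. Suppose that there are at most $4M$ of them and that their blocks are distinct. Their order along $U$ is then fixed.

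Fix a set of consecutive points in this order, and one of the $R+1$ $W$-coordinates. By (I), the values of this coordinate are independent and identically distributed. They are also independent of the $V$-coordinates. We may write them as a nondecreasing function of an additional uniform coordinate $V_0$. Every cut along this $W$-coordinate is then also a cut along $V_0$.

For $0\le j\le D$, grow CART on the chosen points using only $U$ and the coordinates $V_i$ with $i\ne j$. Let $E_j$ be the event that, at some internal node, a cut along $V_j$ has strictly larger gain than the cut selected. By exchangeability, all $E_j$ have the same probability.

On $E_j$, the tree grown with all of $U,V_0,\dots,V_D$ must use $V_j$. Otherwise it would coincide with the tree grown without $V_j$, and one of its cuts would not be maximal. That tree has fewer than $4M$ cuts. Therefore $\mathbb P(E_0)\le4M/(D+1)$.

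The $W$-coordinates come last in the tie-breaking order. So if $E_0$ fails for each of them, CART makes no $W$-cut on the chosen points. There are at most $16M^2$ sets of consecutive points. With conditional probability at least $1-64(R+1)/M$, CART makes no $W$-cut on any of these sets.

**A likely event.** Fix $M$ so large that
$$
R\Bigl(Cd\,e^{-cM^{1/5}}+\frac{64(R+1)}M\Bigr)\le\frac\tau4,\qquad d=M^4+R+2,
$$
where $c,C$ are the constants of Lemma 5.5. All of $\tau,R,M,D$ now depend only on $F$ and $\varepsilon$.

For large $n$, the following three events hold together with probability at least $1-\tau$:

- the conclusion of Proposition 5.1 holds for $J$;
- $x$ is quiet for every $Q_r$;
- for every $r$, CART makes no $W$-cut on any set of consecutive points of $\mathcal N_r$.

On their intersection, follow the position $U=x$ down from the node $[\hat J]\cap Q_r$. By Lemma 5.6, every cut is along $U$ until we reach a node $[I]\cap Q_r$ with $n|I|<M$. The sample of this node is a set of consecutive points of $\mathcal N_r$. Its subtree therefore contains no $W$-cut.

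**Conclusion.** Suppose in addition that no $U$-threshold of $T_n$ lies in $\beta$. On $[\beta]\cap Q_r$, any classifier constant on the leaves is then a function of $V$ alone. Since $V$ is independent of all other variables, (5.6) shows that the classifier errs there on a mass of at least $(1-\tau)^4|\beta|/2$.

At most $n$ blocks contain a threshold, and their total length is at most $1/n$. The interior blocks of all cells have total length at least $(1-\rho_0)(1-\tau/2)\ge1-\tau$. Summing over the blocks and returning to $P$, we obtain
$$
\mathbb EL^\star(T_n)\ \ge\ \frac{(1-\tau)^6}2-\frac3n\ \ge\ \frac12-\varepsilon
$$
for large $n$. ∎

## Appendix A: Remaining proofs

### A.1 Proof of Lemma 5.2

Write $m_+,m_-$ for the masses of the two labels on one side of a cut. Put $m=m_++m_-$ and $u=(m_+-m_-)/m$. If $m_->0$, the function $m_+\mapsto mF(u)$ is strictly convex, since its second derivative for $m_+>0$ is $F''(u)(1-u)^2/m$. If $m_-=0$, it is linear. The same holds with the labels exchanged.

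Move a cut through a run of equal labels, allowing fractional weights. Only the mass of that label changes on each side. At least one side contains the other label, so the gain is strictly convex along the run.

The gain at an inner position is nonnegative, and is strictly smaller than the gain at one of the two ends. That end has positive gain, so it is a cut with points on both sides. The inner position is therefore not optimal. ∎

### A.2 Proof of Lemma 5.5

Fix $z$, a coordinate $j$ and a label $y$. Restrict $nP'$ to the event that $|U-x|\le z/n$, $X\in Q_r$ and $Y=y$. The resulting measure has mass at most $4z$.

Choose $O(z)$ quantiles for $U$ and for the $j$th coordinate, using both open and closed half-lines to allow for atoms. Every quadrant in these two coordinates then lies between two members of a fixed list of $O(z^2)$ quadrants whose expected counts differ by at most $2$.

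By Bernstein's inequality, each count in the list deviates from its expectation by more than $z^{3/5}/4$ with probability at most $2\exp(-cz^{1/5})$. Every count in the definition of a quiet point is a difference of two quadrant counts. For $M$ above an absolute constant, a union bound therefore gives failure probability at most
$$
Cd\sum_{z=M,2M,4M,\dots}z^2\exp(-cz^{1/5})\le C'd\exp(-c'M^{1/5}).
$$
Smaller values of $M$ are covered by increasing $C'$. ∎
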